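\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{parag}[equation]{}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gt}{\widetilde{\mathfrak{g}}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Cn}{\mathrm{Cn}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
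\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\cCAlg}{\mathrm{cCcAlg}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\ob}{\operatorname{oblv}_{\varepsilon}}
\newcommand{\tot}[1]{\left|#1\right|^{\mathrm{t}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Chevalley-Eilenberg functors via weight one]{Mixed graded Chevalley-Eilenberg functors from a Lie algebra of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, model independent proof of a theorem of Pavia, which puts functorial mixed graded structures on the Chevalley-Eilenberg complexes of a Lie algebra $\g$ in characteristic $0$. We attach to $\g$ a mixed graded Lie algebra of pure weight one, whose totalization is $\g$ and which becomes abelian when the mixed structure is forgotten. The required coalgebra, algebra and modules are the ordinary homology and cohomology of this Lie algebra, and their mixed differentials never have to be computed. We also show that one clause of the original statement needs a finiteness hypothesis.
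\end{abstract}

\keywords{Mixed graded modules, Chevalley-Eilenberg complexes, Lie algebras, homology and cohomology}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivations}
The Chevalley-Eilenberg differential of a differential graded Lie algebra $\g$ is a sum of two terms. The first comes from the differential of $\g$ and preserves the number of symmetric factors; the second comes from the bracket and changes that number by one. A mixed graded structure, in the sense of \cite{PTVV,CPTVV}, keeps the two terms apart. For a strict model of $\g$ this structure can be written down by hand \cite{CG,Nui}, and one can then localize at quasi-isomorphisms.

The purpose of Pavia's work \cite{Pav} is a construction that applies directly to a homotopy coherent Lie algebra, with no choice of model. He forms a mixed graded cone $\Cn(\g)$, regards $\U(\Cn(\g))$ as a module over the varying algebra $\U(\g)$, and takes relative tensor products and mapping objects. To identify the outcome, he decomposes this module and calculates its mixed differential on chain models. The cohomological statements then require separate constructions of a duality pairing and of a lax monoidal structure.

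We shall work instead with the \emph{fiber} $\gt$ of the map $\g\to\Cn(\g)$. Its totalization is $\g$, because the cone is contractible. It has pure weight $1$, so its underlying graded Lie algebra is abelian. Finally, the map $\gt\to\g$ is null as a map of graded Lie algebras. The three functors of \cite{Pav} are the ordinary homology and cohomology of $\gt$, and their properties are read off from these three facts. The decomposition of $\U(\Cn(\g))$ and the calculation of differentials disappear, the module structure comes from an adjunction, and neither $\g$ nor its representations are strictified.

The idea of placing a Lie algebra in weight one is not ours. Gaitsgory and Rozenblyum \cite[Chapter 6, \S1.5]{GR} filter an algebra over an operad so that its associated graded is trivial and of weight one; they do so by tensoring with a fixed commutative algebra and taking a fiber. Fu \cite{Fu} obtains a Hodge filtered Chevalley-Eilenberg algebra by applying a filtered Koszul duality to constantly filtered Lie algebras. These are the closest precedents we know. To reach mixed graded objects from them, one needs in addition the monoidal equivalence between complete filtered and mixed graded modules \cite[\S3.2]{Rak}. Our contribution is to find the weight one Lie algebra directly, as the fiber of the map to Pavia's cone, and to deduce from it the whole of his theorem, coefficients included. We use neither filtered objects nor Koszul duality.

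\subsection*{Outline of the paper}
Section \ref{sec:mixed} fixes notations for mixed graded modules. Section \ref{sec:lie} reviews ordinary Lie algebra homology and cohomology in a tensor $\infty$-category; its one non-formal input is the Poincar\'e-Birkhoff-Witt theorem, which \cite{Pav} also uses. In Section \ref{sec:main} we construct $\gt$ and prove the following result. Here $\cE$ is the $\infty$-category of mixed graded $\kk$-modules, and $V(p)$ denotes $V$ placed in weight $p$.

\begin{maintheorem}[Propositions \ref{prop:homological}, \ref{prop:cohomological}, \ref{prop:modules}]
Let $\kk$ be a field of characteristic $0$.
\begin{enumerate}
\item There is an $\infty$-functor
\[\CE_{\varepsilon}\colon\Lie_{\kk}\longrightarrow\cCAlg(\cE)_{\kk/}\]
to coaugmented mixed graded cocommutative coalgebras. The underlying graded coalgebra of $\CE_\varepsilon(\g)$ is $\Sym(\g[-1](1))$, and its totalization is the classical Chevalley-Eilenberg homology of $\g$.
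\item There is an $\infty$-functor
\[\CE^{\varepsilon}\colon\Lie_{\kk}^{\op}\longrightarrow\CAlg(\cE)_{/\kk}\]
to augmented mixed graded commutative algebras. The underlying graded algebra of $\CE^\varepsilon(\g)$ is the graded dual of $\Sym(\g[-1](1))$, which is $\Sym(\g^\vee[1](-1))$ when $\g$ is perfect. Its totalization is the classical Chevalley-Eilenberg cohomology of $\g$.
\item For every Lie algebra $\g$ there is an $\infty$-functor
\[\CE^{\varepsilon}(\g;-)\colon\LMod_{\U(\g)}\longrightarrow\Mod_{\CE^\varepsilon(\g)}(\cE)\]
whose totalization is the classical cohomology with coefficients. When $\g$ is perfect, the underlying graded module of $\CE^\varepsilon(\g;M)$ is $\Sym(\g^\vee[1](-1))\otimes M(0)$.
\end{enumerate}
\end{maintheorem}

The introduction of \cite{Pav} states (2) with $\Sym(\g^\vee[1](-1))$ for arbitrary $\g$, whereas \cite[\S3.2]{Pav} obtains the graded dual written above. The distinction is necessary: in Section \ref{sec:complements} we show that no functor satisfies the former version naturally in $\g$. There we also compare our construction with Pavia's. The proof of the Theorem uses no result of \cite{Pav}.

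\subsection*{Notations, conventions and main references}
\begin{itemize}
\item We use homological grading and the language of \cite{HA}. Functors, limits, colimits and tensor products are meant in the $\infty$-categorical sense.
\item \emph{Monoidal} means symmetric monoidal, and \emph{coalgebra} means counital cocommutative coalgebra.
\item A \emph{tensor $\infty$-category} is a presentably symmetric monoidal $\kk$-linear stable $\infty$-category. A \emph{tensor functor} is a $\kk$-linear monoidal functor which preserves colimits. We write $\one$ for the unit, $\Hom$ for the internal mapping object, $\Map$ for the mapping space, and $X^\vee=\Hom(X,\one)$.
\end{itemize}

\section{Mixed graded modules}\label{sec:mixed}

In this section we recall the two functors that we shall apply to $\gt$, and list the formal properties of monoidal $\infty$-categories used later.

\subsection{Definitions and totalization}

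\begin{parag}\label{par:mixed}
A mixed graded complex is a family of chain complexes $(M_p)_{p\in\mathbb{Z}}$ with chain maps $\varepsilon\colon M_p\to M_{p-1}[-1]$ such that $\varepsilon^2=0$. Inverting weight-wise quasi-isomorphisms gives the tensor $\infty$-category $\cE$, in which limits and colimits are computed weight-wise \cite[\S1.1]{CPTVV}. Since $\kk$ is a field, the tensor product and internal mapping object of mixed graded complexes need not be derived. Their components are
\[(M\otimes N)_p=\bigoplus_{i+j=p}M_i\otimes N_j,\qquad \Hom(M,N)_p=\prod_q\Hom(M_q,N_{q+p}).\]
Thus the forgetful functor $\ob\colon\cE\to\Mod_\kk^{\mathrm{gr}}$ and the functor $(-)(0)\colon\Mod_\kk\to\cE$ are tensor functors which preserve limits and internal mapping objects.

The \emph{totalization}, or Tate realization \cite[\S1.5]{CPTVV}, is the lax monoidal functor
\[\tot{-}\colon\cE\longrightarrow\Mod_\kk,\qquad \tot{M}=\colim_{n}\prod_{p\leqslant n}M_p[2p],\]
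where the right hand side carries the total differential. Clearly $\tot{V(0)}=V$. Let $\cE^{\geqslant0}$ and $\cE^{\leqslant0}$ be the full subcategories of objects concentrated in the indicated weights.
\end{parag}

\begin{lemma}\label{lem:tot}\
\begin{enumerate}
\item On $\cE^{\geqslant0}$, totalization is a tensor functor.
\item On $\cE^{\leqslant0}$, totalization preserves limits.
\item For $X\in\cE^{\geqslant0}$ and $V\in\Mod_\kk$ we have $\tot{\Hom(X,V(0))}\simeq\Hom(\tot{X},V)$, naturally.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to a quotient, respectively to a subcomplex, we may assume that the negative, respectively positive, weights are zero. The totalization is then $\bigoplus_{p\geqslant0}M_p[2p]$, respectively $\prod_{p\geqslant0}M_{-p}[-2p]$. Both expressions commute with cones. The first commutes with direct sums and with tensor products (the shifts are even, so no signs appear). The second commutes with products, and $\Hom(-,V)$ turns the first into the second.
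\end{proof}

\subsection{Algebras and coalgebras}

\begin{parag}\label{par:lax}
The right adjoint of a monoidal functor is lax monoidal \cite[Corollary 7.3.2.7]{HA}. A lax monoidal functor $G$ lifts to modules over the commutative algebra $G(\one)$, since every object of its source is a module over $\one$.
\end{parag}

\begin{parag}\label{par:cartesian}
If $\cD$ has finite coproducts, monoidal functors $(\cD,\sqcup)\to\cC$ are the same as functors $\cD\to\CAlg(\cC)$ preserving finite coproducts \cite[\S2.4.3 and Proposition 3.2.4.7]{HA}. Dually, a monoidal functor $(\cD,\times)\to\cC$ lifts to coalgebras, the comultiplication being induced by the diagonal. The \emph{symmetric coalgebra} arises in this way from $\Sym\colon(\cC,\oplus)\to\cC$.
\end{parag}

\begin{parag}\label{par:yoneda}
A commutative algebra structure on an object $B$ is the same as a lax monoidal structure on the presheaf $\Map(-,B)$ \cite[Example 2.2.6.9 and Corollary 4.8.1.12]{HA}. If $C$ is a coalgebra, then $\Map(-\otimes C,\one)$ is lax monoidal, so $C^\vee$ is a commutative algebra, functorially in $C$. For a tensor functor $F$, the transformation $\Map(-\otimes C,\one)\to\Map(F(-)\otimes FC,\one)$ is monoidal, so the canonical map $F(C^\vee)\to(FC)^\vee$ is a map of algebras.
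\end{parag}

\begin{parag}\label{par:fibers}
Let $\cC\to\cD$ be a monoidal functor and a Cartesian fibration, whose Cartesian arrows are stable under tensor products. Then the fiber over a coalgebra $H$ of $\cD$ is monoidal, and pullback along a map of coalgebras $f\colon H\to H'$ is a monoidal functor. A map of coalgebras $X\to X'$ of $\cC$ lying over $f$ is the same as a map of coalgebras $X\to f^*X'$ in the fiber over $H$. This is the monoidal Grothendieck construction \cite[\S\S1--2]{Ram}, applied to opposite categories.
\end{parag}

\section{Lie algebras in a tensor $\infty$-category}\label{sec:lie}

Fix a tensor $\infty$-category $\cC$. The material of this section is standard, and does not involve mixed structures.

\subsection{Enveloping algebras}

\begin{parag}\label{par:lie}
Let $\Lie(\cC)$ be the $\infty$-category of algebras over the Lie operad in $\cC$, so that $\Lie_\kk=\Lie(\Mod_\kk)$. The forgetful functor to $\cC$ is monadic, and preserves limits and geometric realizations. It has a section $\triv_\Lie$, which gives the abelian Lie algebras. The tensor product of a Lie algebra with a commutative algebra is a Lie algebra, functorially in both. See \cite[Chapter 6, \S\S1.1--1.2]{GR}.

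Let $\U\colon\Lie(\cC)\to\Alg(\cC)$ be the left adjoint of the commutator functor. It is oplax monoidal for the Cartesian structure on $\Lie(\cC)$, through the maps $\U(\h\times\h')\to\U(\h)\otimes\U(\h')$ adjoint to $(x,y)\mapsto x\otimes1+1\otimes y$.
\end{parag}

\begin{theorem}[Poincar\'e-Birkhoff-Witt, {\cite[Chapter 6, \S5.2]{GR}}]\label{thm:pbw}
The functor $\U$ is monoidal. For $V\in\cC$ there is an equivalence of associative algebras $\U(\triv_\Lie V)\simeq\Sym(V)$ compatible with the maps from $V$.
\end{theorem}

A tensor functor $F$ commutes with the commutator functor, so there is a monoidal transformation $\U F\to F\U$. It is an equivalence: on free Lie algebras both sides are tensor algebras, and both sides preserve geometric realizations.

\subsection{Homology and cohomology}

\begin{parag}\label{par:homology}
Let $\LMod(\cC)$ be the monoidal $\infty$-category of pairs $(A,N)$ of an associative algebra and a left module. Restriction and extension of scalars make the projection to $\Alg(\cC)$ a Cartesian and coCartesian fibration \cite[Corollary 4.2.3.2 and Proposition 4.6.2.17]{HA}. Both operations commute with tensor products, the second because it is computed by a geometric realization.

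For a Lie algebra $\h$, restrict the module $\one$ along the augmentation $\U(\h)\to\U(0)=\one$, and then extend scalars along the same map. This gives a coCartesian arrow
\[u_\h\colon(\U(\h),\one)\longrightarrow(\one,\C_\bullet(\h)),\qquad \C_\bullet(\h):=\one\otimes_{\U(\h)}\one .\]
By the preceding remarks and Theorem \ref{thm:pbw}, the functor $\h\mapsto u_\h$ is monoidal. So $u_\h$ is a map of coalgebras, by \ref{par:cartesian}. In particular the \emph{homology} $\C_\bullet(\h)$ is a coalgebra, functorial in $\h$ and coaugmented by $0\to\h$.
\end{parag}

\begin{parag}\label{par:cohomology}
By \ref{par:fibers}, the fiber $\Rep(\h):=\LMod_{\U(\h)}(\cC)$ is monoidal, and restriction along a map of Lie algebras is a monoidal functor. Restriction along $\h\to0$ is the trivial representation functor $\triv_\h\colon\cC\to\Rep(\h)$. Its right adjoint is the \emph{cohomology}
\[\C^\bullet(\h;-):=\Hom_{\U(\h)}(\one,-),\]
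which is lax monoidal by \ref{par:lax}. For $\cC=\Mod_\kk$, these are the objects computed by the classical Chevalley-Eilenberg complexes; see \cite[\S7.7]{Wei} and \cite[\S2.2]{DAGX}.
\end{parag}

\begin{parag}\label{par:basechange}
The bar resolution of $\one$ gives
\begin{equation}\label{eq:bar}
\C_\bullet(\h)\simeq\colim_{[n]\in\Delta^{\op}}\U(\h)^{\otimes n},\qquad
\C^\bullet(\h;N)\simeq\lim_{[n]\in\Delta}\Hom(\U(\h)^{\otimes n},N).
\end{equation}
A tensor functor $F$ commutes with $\U$, and with restriction and extension of scalars. Hence $F\C_\bullet(\h)\simeq\C_\bullet(F\h)$ as coaugmented coalgebras, and there is a monoidal transformation $F\C^\bullet(\h;-)\to\C^\bullet(F\h;F(-))$. By \eqref{eq:bar}, the latter is an equivalence if $F$ also preserves limits and internal mapping objects.
\end{parag}

\begin{lemma}\label{lem:abelian}
There is a natural equivalence of coaugmented coalgebras $\C_\bullet(\triv_\Lie V)\simeq\Sym(V[1])$.
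\end{lemma}
\begin{proof}
The functor $\U\circ\triv_\Lie$ is monoidal for $\oplus$, so by \ref{par:cartesian} it lifts to $\CAlg(\Alg(\cC))\simeq\CAlg(\cC)$. We get a natural map of commutative algebras $\Sym(V)\to\U(\triv_\Lie V)$. Its composite with the equivalence of Theorem \ref{thm:pbw} is an endomorphism of the associative algebra $\Sym(V)$ fixing $V$. It therefore fixes the projection from the tensor algebra onto $\Sym(V)$. This projection has a section in $\cC$, so the endomorphism is the identity in $\cC$, and our map is an equivalence.

Thus $\C_\bullet(\triv_\Lie V)$ is the pushout $\one\otimes_{\Sym(V)}\one$ in $\CAlg(\cC)$. As $\Sym$ preserves pushouts, this is $\Sym(V[1])$. By \ref{par:cartesian} the resulting equivalence is monoidal in $V$, hence an equivalence of coalgebras.
\end{proof}

\begin{lemma}\label{lem:dual}
For $X\in\cC$ we have $\C^\bullet(\h;\triv_\h X)\simeq\Hom(\C_\bullet(\h),X)$, naturally in $X$. For $X=\one$ this is an equivalence of commutative algebras.
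\end{lemma}
\begin{proof}
Put $C=\C_\bullet(\h)$. By \ref{par:fibers}, the arrow $u_\h$ is a map of coalgebras $\one\to\triv_\h C$ in $\Rep(\h)$. For $Y\in\cC$, it gives a composite
\[\Map(Y\otimes C,X)\longrightarrow\Map(\triv_\h Y\otimes\triv_\h C,\triv_\h X)\longrightarrow\Map(\triv_\h Y,\triv_\h X),\]
which is an equivalence because $\one\otimes_{\U(\h)}\triv_\h Y\simeq Y\otimes C$. As presheaves in $Y$, the two ends are represented by $\Hom(C,X)$ and $\C^\bullet(\h;\triv_\h X)$. For $X=\one$ both arrows are monoidal transformations, and we conclude by \ref{par:yoneda}.
\end{proof}

\section{The mixed graded Chevalley-Eilenberg functors}\label{sec:main}

We now construct the Lie algebra $\gt$, and apply Section \ref{sec:lie} to it.

\subsection{The Lie algebra of weight one}

\begin{lemma}\label{lem:weightone}
Every graded Lie algebra $\h$ concentrated in weight $1$ is naturally equivalent to $\triv_\Lie(\h_1(1))$.
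\end{lemma}
\begin{proof}
Let $\mathfrak{l}$ be a graded Lie algebra in weights $\geqslant1$. We claim that
\[\Map_{\Lie}(\mathfrak{l},\h)\longrightarrow\Map(\mathfrak{l}_1,\h_1)\]
is an equivalence. If $\mathfrak{l}$ is free on a graded module $X$ in weights $\geqslant1$, then brackets have weight at least $2$, so $\mathfrak{l}_1=X_1$ and both sides are $\Map(X_1,\h_1)$. In general $\mathfrak{l}$ is the geometric realization of its monadic resolution by such free algebras, and both sides turn geometric realizations into limits. This proves the claim.

So $\h\mapsto\h_1$ is fully faithful on Lie algebras of weight $1$. Its section $V\mapsto\triv_\Lie(V(1))$ is therefore its inverse.
\end{proof}

\begin{parag}
Let $\Lambda=\kk\oplus\kk\eta$ be the mixed graded commutative algebra in which $\eta$ has weight $1$ and degree $-1$, with $\eta^2=0$ and $\varepsilon(\eta)=1$. We record three immediate facts.
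\begin{itemize}
\item The totalization of $\Lambda$ is acyclic.
\item The fiber of the unit $\kk(0)\to\Lambda$ is $\kk[-2](1)$.
\item The graded algebra $\ob\Lambda$ has an augmentation $\eta\mapsto0$.
\end{itemize}
For $\g\in\Lie_\kk$, the mixed graded Lie algebra $\Cn(\g):=\g(0)\otimes\Lambda$ is the cone of \cite[\S3.1]{Pav}.
\end{parag}

\begin{definition}
The unit of $\Lambda$ induces a map $\g(0)\to\Cn(\g)$. We set
\[\gt:=\fib\big(\g(0)\longrightarrow\Cn(\g)\big)\in\Lie(\cE),\]
and write $\pi\colon\gt\to\g(0)$ for the projection. Both $\gt$ and $\pi$ are functorial in $\g$.
\end{definition}

\begin{proposition}\label{prop:key}
The Lie algebra $\gt$ lies in $\cE^{\geqslant0}$, and the following hold naturally in $\g$.
\begin{enumerate}
\item The map $\tot{\pi}\colon\tot{\gt}\to\g$ is an equivalence of Lie algebras.
\item The graded Lie algebra $\ob\gt$ is $\triv_\Lie(\g[-2](1))$.
\item The map of graded Lie algebras $\ob\pi$ factors through $0$.
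\end{enumerate}
\end{proposition}
\begin{proof}
Fibers of Lie algebras are computed on underlying objects, so the underlying object of $\gt$ is $\g[-2](1)$. This gives the first assertion, and (2) by Lemma \ref{lem:weightone}. The cofiber of $\pi$ in $\cE$ is $\g(0)\otimes\Lambda$, whose totalization is $\g\otimes\tot{\Lambda}\simeq0$ by Lemma \ref{lem:tot}(1). This gives (1).

Finally, the composite $\gt\to\g(0)\to\Cn(\g)$ factors through $0$. After applying $\ob$, its second arrow has a retraction, induced by the augmentation of $\ob\Lambda$. This gives (3).
\end{proof}

\subsection{The homological $\infty$-functor}

\begin{definition}
We set $\CE_\varepsilon(\g):=\C_\bullet(\gt)$. By \ref{par:homology}, this defines a functor $\Lie_\kk\to\cCAlg(\cE)_{\kk/}$.
\end{definition}

\begin{proposition}\label{prop:homological}
There are natural equivalences of coaugmented coalgebras
\[\ob\CE_\varepsilon(\g)\simeq\Sym(\g[-1](1)),\qquad\tot{\CE_\varepsilon(\g)}\simeq\C_\bullet(\g).\]
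The second is the totalization of the map $\C_\bullet(\pi)\colon\CE_\varepsilon(\g)\to\C_\bullet(\g)(0)$.
\end{proposition}
\begin{proof}
Homology commutes with tensor functors by \ref{par:basechange}. In particular $\CE_\varepsilon(\g)$ can be computed in $\cE^{\geqslant0}$, where totalization is a tensor functor. Proposition \ref{prop:key} and Lemma \ref{lem:abelian} now give
\begin{gather*}
\ob\C_\bullet(\gt)\simeq\C_\bullet\big(\triv_\Lie(\g[-2](1))\big)\simeq\Sym(\g[-1](1)),\\
\tot{\C_\bullet(\gt)}\simeq\C_\bullet(\tot{\gt})\simeq\C_\bullet(\g).\qedhere
\end{gather*}
\end{proof}

\subsection{The cohomological $\infty$-functor}

\begin{definition}
We set $\CE^\varepsilon(\g):=\CE_\varepsilon(\g)^\vee$. By \ref{par:yoneda}, this defines a functor $\Lie_\kk^{\op}\to\CAlg(\cE)_{/\kk}$. By Lemma \ref{lem:dual}, we have $\CE^\varepsilon(\g)\simeq\C^\bullet(\gt;\one)$ as commutative algebras.
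\end{definition}

\begin{proposition}\label{prop:cohomological}
There are natural equivalences of augmented commutative algebras
\[\ob\CE^\varepsilon(\g)\simeq\Sym(\g[-1](1))^\vee,\qquad\tot{\CE^\varepsilon(\g)}\simeq\C_\bullet(\g)^\vee\simeq\C^\bullet(\g;\kk).\]
If $\g$ is perfect, the first algebra is $\Sym(\g^\vee[1](-1))$.
\end{proposition}
\begin{proof}
Since $\ob$ preserves internal mapping objects, the first equivalence follows from \ref{par:yoneda} and Proposition \ref{prop:homological}. For the second, dualize $\C_\bullet(\pi)$ to get a map of algebras $\C_\bullet(\g)^\vee(0)\to\CE^\varepsilon(\g)$. Its totalization is a map of algebras, and by Lemma \ref{lem:tot}(3) it is dual to the equivalence $\tot{\C_\bullet(\pi)}$.

Put $W=\g[-1](1)$. The inclusion of the weight $-1$ part extends to a map of algebras $\Sym(W^\vee)\to\Sym(W)^\vee$. In weight $-p$ it is the composite
\[\big((W^\vee)^{\otimes p}\big)_{\Sigma_p}\longrightarrow\big((W^{\otimes p})^\vee\big)_{\Sigma_p}\longrightarrow\big((W^{\otimes p})^\vee\big)^{\Sigma_p}.\]
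The second arrow is the norm map, an equivalence in characteristic $0$. The first is an equivalence when $\g$ is perfect.
\end{proof}

\subsection{Coefficients in a representation}

\begin{definition}
For $M\in\LMod_{\U(\g)}$ we set $\CE^\varepsilon(\g;M):=\C^\bullet(\gt;\pi^*M(0))$, where $\pi^*$ is restriction along $\pi$.
\end{definition}

\begin{proposition}\label{prop:modules}
The functor $\CE^\varepsilon(\g;-)$ lifts to $\Mod_{\CE^\varepsilon(\g)}(\cE)$, and $\tot{\CE^\varepsilon(\g;M)}\simeq\C^\bullet(\g;M)$. If $\g$ is perfect, there is an equivalence of graded $\ob\CE^\varepsilon(\g)$-modules, natural in $M$,
\[\ob\CE^\varepsilon(\g;M)\simeq\Sym(\g^\vee[1](-1))\otimes M(0).\]
\end{proposition}
\begin{proof}
The functors $(-)(0)$ and $\pi^*$ are monoidal, and $\C^\bullet(\gt;-)$ is lax monoidal. Their composite sends the unit to $\C^\bullet(\gt;\one)\simeq\CE^\varepsilon(\g)$, so it lifts to modules by \ref{par:lax}.

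Restriction along $\pi$ gives a map $\C^\bullet(\g;M)(0)\simeq\C^\bullet(\g(0);M(0))\to\CE^\varepsilon(\g;M)$. By \eqref{eq:bar}, it is a limit of the maps
\[\Hom\big(\U(\g(0))^{\otimes n},M(0)\big)\longrightarrow\Hom\big(\U(\gt)^{\otimes n},M(0)\big)\]
of $\cE^{\leqslant0}$. Each of them totalizes to an equivalence, by Proposition \ref{prop:key}(1) and parts (1) and (3) of Lemma \ref{lem:tot}. So does their limit, by part (2) of that lemma.

Put $\h=\ob\gt$. By Proposition \ref{prop:key}(3), restriction along $\ob\pi$ is the monoidal functor which forgets the action and then applies $\triv_\h$. By \ref{par:basechange} we obtain an equivalence of lax monoidal functors
\[\ob\CE^\varepsilon(\g;M)\simeq\C^\bullet(\h;\triv_\h M(0)),\]
whose right hand side depends only on the $\kk$-module underlying $M$. For any $\kk$-module $V$, the unit of the adjunction extends to a map of $\C^\bullet(\h;\one)$-modules
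\[\C^\bullet(\h;\one)\otimes V(0)\longrightarrow\C^\bullet(\h;\triv_\h V(0)),\]
which is an equivalence for $V=\kk$. By Lemmas \ref{lem:abelian} and \ref{lem:dual}, the weight $-p$ part of its target is $\Hom(\Sym^p(\g[-1]),V)$ for $p\geqslant0$, and the positive weights vanish. If $\g$ is perfect, both sides therefore preserve colimits in $V$, and the map is an equivalence for every $V$. Proposition \ref{prop:cohomological} identifies $\C^\bullet(\h;\one)\simeq\ob\CE^\varepsilon(\g)$ with $\Sym(\g^\vee[1](-1))$.
\end{proof}

This completes the proof of the Theorem.

\section{Complements}\label{sec:complements}

The two observations of this section relate the Theorem to the statement and to the construction in \cite{Pav}. They are not used above.

\subsection{The finiteness hypothesis}

\begin{proposition}
There is no functor $A\colon\Lie_\kk^{\op}\to\cE$ admitting equivalences $\ob A(\g)\simeq\Sym(\g^\vee[1](-1))$ and $\tot{A(\g)}\simeq\C^\bullet(\g;\kk)$ natural in $\g$.
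\end{proposition}
\begin{proof}
Suppose that $A$ exists, and restrict it to vector spaces $V$, seen as abelian Lie algebras. The weight filtration of $\tot{A(V)}$ is complete, and its $p$-th graded piece is $\bigwedge^p(V^\vee)$ in degree $-p$. Hence $\mathrm{H}^2(V;\kk)$ is a subquotient of $\bigwedge^2(V^\vee)$, naturally in $V$.

An element of $\bigwedge^2(V^\vee)$ involves finitely many linear forms, so it is fixed by an endomorphism of $V$ of finite rank: take a projection along the common kernel of those forms. This property passes to natural subquotients. But $\mathrm{H}^2(V;\kk)$ is the space of all alternating forms on $V$, and a form of infinite rank is fixed by no endomorphism of finite rank.
\end{proof}

\subsection{Comparison with the cone construction}

\begin{parag}
The functors of \cite{Pav} are $\one\otimes_{\U(\g(0))}\U(\Cn(\g))$ and $\Hom_{\U(\g(0))}(\U(\Cn(\g)),M(0))$. The pullback square defining $\gt$ gives a map of $\U(\g(0))$-modules
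\[\varphi\colon\U(\g(0))\otimes_{\U(\gt)}\one\longrightarrow\U(\Cn(\g)),\]
natural and monoidal in $\g$. We check that it is an equivalence after applying $\ob$.

Let $\mathfrak{n}$ be the fiber of the graded retraction $\Cn(\g)\to\g(0)$. By Lemma \ref{lem:weightone} it is abelian on $\g[-1](1)$. The map of arrows $(0\to\mathfrak{n})\to(\g(0)\to\Cn(\g))$ induces an equivalence of fibers $\Omega\mathfrak{n}\simeq\ob\gt$. Thus $\ob\varphi$ is the composite
\[\U(\g(0))\otimes\big(\one\otimes_{\U(\Omega\mathfrak{n})}\one\big)\longrightarrow\U(\g(0))\otimes\U(\mathfrak{n})\longrightarrow\U(\Cn(\g)).\]
The first arrow is an equivalence by the proof of Lemma \ref{lem:abelian}. The second is the Poincar\'e-Birkhoff-Witt decomposition of \cite[\S3.1]{Pav}. So Pavia's module is induced from the trivial representation of $\gt$, and by adjunction his functors agree with $\CE_\varepsilon(\g)$ and $\CE^\varepsilon(\g;M)$.
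\end{parag}

\end{document}
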